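\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rot}{\operatorname{rot}}

\title[The genus in Masur's bounds]{On the dependence on the genus in Masur's bounds for saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the constant in Masur's quadratic upper bound for the number of saddle connections on a translation surface can be taken singly exponential in the genus, and that the constant in the lower bound can be taken absolute. The earlier explicit constants, due to Vorobets, are doubly exponential. Both bounds hold in every sector of directions once the length exceeds a multiple of the inverse of the opening, up to a logarithmic factor in the upper bound. The proof of the upper bound attaches to each direction an increasing chain of subsurfaces, which plays the role of a sequence of best approximations.
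\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Saddle connections are to a translation surface what primitive vectors are to a planar lattice. This paper is about how their number depends on the topology of the surface. Let $X$ be a compact connected translation surface of genus $g$ and area $S$, and let $\Sigma\subset X$ be a non-empty finite set containing all cone points. The angles at the points of $\Sigma$ add up to $2\pi m$, where
$$
m=2g-2+\#\Sigma\geq 1 .
$$
If $\Sigma$ consists of the cone points only, then $m\leq 4g-4$.

\begin{defn}
A {\bf saddle connection} is an unoriented straight segment in $X$ whose endpoints lie in $\Sigma$ and whose interior avoids $\Sigma$. We write $s=s(X)$ for the length of the shortest one. For an arc $I$ of length $|I|>0$ in the circle of directions $\PP=\R/\pi\Z$, we denote by $N(I,R)$ the number of saddle connections of length at most $R$ with direction in $I$. We put $N(R)=N(\PP,R)$.
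\end{defn}

Masur \cite{Mas88,Mas90} proved that on every translation surface
\begin{equation}\label{eq:masur}
c_1R^2\leq N(R)\leq c_2R^2
\end{equation}
for all large $R$, with constants $c_1,c_2>0$ depending on $X$, and that the same is true for cylinders of closed geodesics. Exact asymptotics were obtained by Veech \cite{Vee89} for lattice surfaces and by Eskin and Masur \cite{EM} for almost every surface. For typical surfaces, the behaviour in large genus is by now well understood, see \cite{Ran,MRR} and the references there.

Much less is known about constants which are valid for \emph{all} surfaces of a given genus. Vorobets \cite[Thm.~1.8]{Vor03}, see also \cite{Vor97}, made Masur's theorems effective. He showed that for $R\geq 2^{2^{4m}}\sqrt S$ the number of cylinders of circumference at most $R$ lies between
\begin{equation}\label{eq:vorobets}
(600m)^{-(2m)^{2m}}\,\frac{s^2R^2}{S^2}\qquad\text{and}\qquad (400m)^{(2m)^{2m}}\,\frac{R^2}{s^2}.
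\end{equation}
To our knowledge, no better dependence on $m$ has been obtained since, either for cylinders or for saddle connections. Dozier \cite{Doz1,Doz2} showed that $c_1$ and $c_2$ can be chosen to depend only on the stratum, and that $N(I,R)$ has order $|I|R^2$ once $R$ is large in terms of $X$ and $|I|$. In the appendix to \cite{RD} he proved that $R\geq C(X,\e)|I|^{-2-\e}$ suffices for the upper bound. Some restriction of this kind is needed, as was observed by Marchese, Trevi\~no and Weil \cite{MTW}.

We remove one exponential from the upper bound, and we remove the genus altogether from the lower bound for saddle connections.

\begin{thm}\label{thm:main}
Let $X$, $m$, $S$ and $s$ be as above. Then the following hold.
\begin{itemize}
\item For every $R>0$,
\begin{equation}\label{eq:main upper}
N(R)\leq 10^{52m}\,\frac{R^2}{s^2}.
\end{equation}
\item For every $R\geq 10^6S/s$,
\begin{equation}\label{eq:main lower}
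N(R)\geq 10^{-12}\,\frac{R^2}{S}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
Orient each direction, and assign to each maximal cylinder a saddle connection on its left boundary. This assignment is injective, preserves direction and does not increase length. Hence our upper bounds hold for cylinders too. Our lower bounds concern saddle connections only, and we do not improve the lower bound for cylinders in \eqref{eq:vorobets}.
\end{rem}

\begin{rem}
The upper constant has to grow with $m$. On a torus with $m$ marked points in general position, $N(R)\geq(\binom m2\pi+o(1))R^2/S$. We do not know whether a polynomial in $m$ suffices in \eqref{eq:main upper}. The numerical constants have not been optimised.
\end{rem}

We deduce Theorem \ref{thm:main} from an estimate for arbitrary sectors. In it, the shortest saddle connection does not affect the quadratic terms.

\begin{thm}\label{thm:sector}
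Let $X$, $m$, $S$ and $s$ be as above, and let $I\subset\PP$ be an arc. Then the following hold.
\begin{itemize}
\item For every $R\geq s$,
\begin{equation}\label{eq:sector upper}
N(I,R)\leq 10^{41m}\left(\frac{|I|R^2}{S}+\frac Rs\Bigl(1+\frac1m\log\frac Rs\Bigr)^{10m}\right).
\end{equation}
\item For every $R\geq 10^6S/(s|I|)$,
\begin{equation}\label{eq:sector lower}
N(I,R)\geq 10^{-12}\,\frac{|I|R^2}{S}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
Thus $N(I,R)$ is comparable to $|I|R^2/S$, with constants depending only on $m$, as soon as $R\geq C(X,\e)|I|^{-1-\e}$. The exponent $1$ is optimal for both inequalities. On the unit square torus, no saddle connection of length at most $R$ has slope in $(0,1/R)$. On the other hand, let $X$ contain a cylinder of circumference $\ell$ and height $b$. For large $R$, at least $R/(3\ell)$ of the saddle connections crossing it have length at most $R$ and direction in a single arc $I$ of length $2b/R$. Then $N(I,R)\geq |I|R^2/(6b\ell)$, and the ratio $b\ell/S$ can be arbitrarily small when $m\geq2$.
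\end{rem}

We record two consequences. The first makes explicit the recurrence of $\SL_2(\R)$-orbits to a compact set, which for a fixed stratum is due to \cite{EM,MW,Ath}. Let $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $\rot_\theta$ be the rotation by $\theta$.

\begin{cor}\label{cor:nondiv}
If $X$ has area one, then for every $\e>0$,
$$
\limsup_{t\to\infty}\frac1\pi\bigl|\{\theta\in[0,\pi):s(g_t\rot_\theta X)\leq\e\}\bigr|<10^{42m}\e^2 .
$$
In particular, the $\SL_2(\R)$-orbit of $X$ contains a surface with $s>10^{-21m}$. Moreover, every $\SL_2(\R)$-invariant probability measure on the unit area stratum of $X$ gives the set $\{s\leq\e\}$ mass at most $10^{42m}\e^2$.
\end{cor}

\begin{cor}\label{cor:billiard}
Let $Q$ be a simple $p$-gon whose angles are rational multiples of $\pi$ with least common denominator $n$. Let $N_Q(R)$ be the number of its generalised diagonals of length at most $R$, sides included, and let $s$ be the length of the shortest one. Then for $R\geq 10^6n\area(Q)/s$,
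$$
\frac{10^{-12}R^2}{2n^2\area(Q)}\leq N_Q(R)\leq 10^{52n(p-2)}\frac{R^2}{s^2}.
$$
\end{cor}

Table \ref{tab} sets these bounds beside the earlier ones.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Quantity} & \textbf{Earlier} & \textbf{Here}\\ \hline
$c_2$ & $(400m)^{(2m)^{2m}}s^{-2}$ \cite{Vor97,Vor03} & $10^{52m}s^{-2}$\\ \hline
$c_2$, independent of $s$ & depends on the stratum \cite{Doz1} & $4\cdot10^{41m}$\\ \hline
$c_1$ & $(600m)^{-(2m)^{2m}}s^{2}$ \cite{Vor03} & $10^{-12}$\\ \hline
Range of the upper bound in $I$ & $R\gg_{X,\e}|I|^{-2-\e}$ \cite{RD} & $R\gg_{X,\e}|I|^{-1-\e}$\\ \hline
Range of the lower bound in $I$ & $R$ large \cite{Doz2} & $R\geq10^6/(s|I|)$\\ \hline
\end{tabular}
\medskip
\caption{The constants in \eqref{eq:masur} and the ranges of the sector bounds, for $S=1$.}
\label{tab}
\end{table}

\begin{rem}
The upper bound uses complexes of saddle connections, which were introduced by Kerckhoff, Masur and Smillie \cite{KMS} and also underlie \cite{Mas90,Vor97,EM,MW}. The idea of enlarging a complex until it is isolated comes from these papers. We weight a complex geometrically in its size, as in the height functions of \cite{EMM,EM}.

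The new part is the way in which the enlargements are chosen and counted. A direction determines a chain of fewer than $5m$ complexes, each of which is a cheapest enlargement of the one before, for a cost involving both perimeter and area. We then reconstruct the chain from its last term. Two facts make each step lose only a constant factor for each cell removed. An isolated complex is determined by coarse data (Lemma \ref{lem:unique}), and the cost of a step can almost be read off from the larger complex (Lemma \ref{lem:collar}).

The lower bound is simpler. It combines the Delaunay triangulations of Masur and Smillie \cite{MS} with the familiar fact that crossing cylinders have well separated directions, cf.\ \cite{Mas88,Vor03,MTW}. The genus disappears because we measure exceptional sets by area and never count triangles.
\end{rem}

\section{Notation}

\subsection{Directions}
For $\theta,\phi\in\PP$ put $\delta(\theta,\phi)=|\sin(\theta-\phi)|$. This is a metric on $\PP$, and $\frac2\pi\dist\leq\delta\leq\dist$, where $\dist$ is the angular distance. If $v$ is a vector or a straight segment, we write $|v|$ for its length and $\theta_v$ for its direction. Its \emph{width} across $\theta$ is
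$$
|v|_\theta=|v|\,\delta(\theta,\theta_v).
$$
This is a seminorm on $\R^2$. The triangle inequality for $\delta$ gives
\begin{equation}\label{eq:wedge}
|v\wedge v'|\leq|v|\,|v'|_\theta+|v|_\theta\,|v'| .
\end{equation}

\subsection{Triangulations}
By a triangulation we mean a triangulation of $X$ with vertex set $\Sigma$ whose edges are saddle connections. Every family of saddle connections with disjoint interiors extends to a triangulation, and every triangulation has $3m$ edges and $2m$ triangles \cite[Prop.~2.1]{Vor03}. There are finitely many saddle connections of bounded length, and at most $m$ in any given direction. The open ball of radius $s/2$ about a point of $\Sigma$ is an embedded cone, so
\begin{equation}\label{eq:systole}
\pi s^2\leq4S .
\end{equation}

\subsection{Complexes}
A \emph{complex} is a set $K\subset X$ which is the union of $\Sigma$, of at least one edge, and of any number of closed triangles of some triangulation. A \emph{side} of $K$ is an edge $e\subset K$ together with one of its two banks, such that the triangle on that bank is not in $K$. An edge which carries a side is a \emph{frontier edge}. Away from $\Sigma$, the frontier edges make up the topological boundary of $K$. Hence the sides depend only on the set $K$.

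Let $c(K)$ be the number of edges plus the number of triangles in $K$. This too depends only on the set $K$. Indeed, the number of triangles is determined by the total angle of $K$ at $\Sigma$, and the number of edges is then determined by the Euler characteristic. We have $1\leq c(K)\leq c(X)=5m$. We will use the following facts.

\begin{enumerate}
\item[(C1)] $K$ is a subcomplex of every triangulation containing its frontier edges. This is because each open edge or triangle of such a triangulation is either contained in the boundary of $K$ or disjoint from it.
\item[(C2)] If the frontier edges of a complex $K'$ lie in $K$, then they do not cross those of $K$. By (C1), $K$ and $K'$ are then subcomplexes of one triangulation. So $K\cup K'$ is a complex, and each of its sides is a side of $K$ or of $K'$.
\item[(C3)] In particular, $K'\subsetneq K$ implies $c(K')<c(K)$.
\end{enumerate}

\subsection{Weights}
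For a complex $K$ and $\theta\in\PP$, put
$$
L(K)=\sum_{e}|e|,\qquad W_\theta(K)=\sum_e|e|_\theta ,
$$
where both sums run over the sides of $K$. Thus $L(X)=0$, and $L(K)\geq s$ if $K\neq X$. By (C1), only finitely many complexes have $L(K)$ below a given bound. Throughout the paper $D=100$, and
$$
l(K)=D^{-c(K)}L(K),\qquad w_\theta(K)=D^{-c(K)}W_\theta(K),\qquad a(K)=D^{-2c(K)}\area(K).
$$
We also put $\mu(K)=\min_{\phi\in\PP}w_\phi(K)$. Summing the triangle inequality for $\delta$ over the sides gives
\begin{equation}\label{eq:lip}
|w_\theta(K)-w_\phi(K)|\leq l(K)\,\delta(\theta,\phi)\leq w_\theta(K)+w_\phi(K).
\end{equation}

\section{Chords}

A \emph{chord} of a complex $K$ is a straight segment of positive length whose endpoints lie in $K$ and whose interior is disjoint from $K$. The next lemma is a version of a standard argument, cf.\ \cite{KMS}, \cite{EM} and \cite[Prop.~3.1]{Vor03}. We include the proof because we need constants which do not depend on $m$.

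\begin{lem}\label{lem:sweep}
Let $\|\cdot\|$ be a norm on $\R^2$, and let $K$ be a complex whose frontier edges have norm at most $1$. Suppose that $K$ has a chord of norm at most $10$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some chord of $K$ of norm at most $11$ is a saddle connection.
\item[(b)] Some component of $X\setminus K$ is an open triangle bounded by three frontier edges.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that both fail. A \emph{corner} at $p\in\Sigma$ is a component of $U\setminus K$, where $U$ is a small ball about $p$. It is either an open sector between two frontier edges or the whole punctured ball.

We will deform chords by letting their endpoints slide along frontier edges. A limit of chords does not cross a frontier edge transversally, since such a crossing persists under perturbation. Therefore:
\begin{itemize}
\item[($*$)] if a piece of a limit of chords has no point of $\Sigma$ in its interior and sets off into $X\setminus K$, then its whole interior lies in $X\setminus K$.
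\end{itemize}
In particular, each deformation below continues through chords until the segment meets a new point of $\Sigma$ or shrinks to a point.

\smallskip
\noindent{\bf Step 1:} \emph{Every corner has angle at least $\pi$.} Suppose that a corner at $p$, between frontier edges $e_1$ and $e_2$, has a smaller angle. For small $t>0$ the segment $\sigma_t$ from $p+te_1$ to $p+te_2$ is a chord. Let $t_0\leq1$ be the first time at which $\sigma_t$ meets $\Sigma$. The open triangle swept out up to that time avoids $K$.

If the interior of $\sigma_{t_0}$ contains a point of $\Sigma$, then joining $p$ to this point gives (a). Otherwise $t_0=1$, and $\sigma_1$ is a saddle connection of norm at most $2$ which crosses no frontier edge. If it is a chord, we get (a). If it is not, then it is a frontier edge, and the swept triangle gives (b).

\smallskip
\noindent{\bf Step 2:} \emph{Some chord of norm at most $10$ has an endpoint in $\Sigma$.} Take a chord of norm at most $10$, and suppose that its endpoints are interior points of frontier edges $e$ and $e'$. Move it parallel to itself, with its endpoints on $e$ and $e'$. Its length is an affine function of the displacement, so we can move it in a sense in which the length does not increase. It cannot shrink to a point, since $e$ and $e'$ would then bound a corner of angle less than $\pi$. Hence we reach a segment $\sigma$ of positive length which meets $\Sigma$.

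Let $x$ be the endpoint of $\sigma$ on $e$. Follow $\sigma$ from $x$ to the next point of $\Sigma$, or to its other end if there is no such point. This piece has an endpoint in $\Sigma$, and it sets off into $X\setminus K$. The latter is clear if $x$ is interior to $e$. If $x\in\Sigma$, it follows from Step 1, because the piece makes an angle less than $\pi$ with $e$. By ($*$), the piece is a chord.

\smallskip
\noindent{\bf Step 3:} Let $\sigma$ be a chord of norm at most $10$ from $y\in\Sigma$ to a point $x$. As (a) fails, $x$ is interior to a frontier edge $e$. Develop $\sigma$ and $e$ into the plane. There $e$ subtends an angle less than $\pi$ at $y$. By Step 1, $e$ therefore has an endpoint $p$ such that the closed angle between $yx$ and $yp$ lies in the open corner at $y$ through which $\sigma$ leaves.

Keep $y$ fixed and slide $x$ towards $p$, until the segment first meets $\Sigma$ away from its initial point. By ($*$), its piece from $y$ to the next point of $\Sigma$ is a chord. It is a saddle connection of norm at most $11$, a contradiction.
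\end{proof}

\section{Isolated Complexes}

\begin{defn}
Let $K\neq X$ be a complex. An {\bf enlargement} of $K$ is a complex $K'\supsetneq K$ with $l(K')\leq l(K)/4$. Its {\bf cost} in the direction $\theta$ is
$$
\max\left\{w_\theta(K'),\ \frac{a(K')-a(K)/2}{l(K)}\right\}.
$$
For $h>0$, we say that $K$ is {\bf $(\theta,h)$-isolated} if $w_\theta(K)\leq h$ and every enlargement of $K$ has cost at least $h$ in the direction $\theta$.
\end{defn}

A complex $K\neq X$ has finitely many enlargements, and $X$ is one of them.

\begin{lem}\label{lem:no chord}
Let $K$ be $(\theta,h)$-isolated, and put $L=L(K)$ and $H=D^{c(K)}h$. Then $K$ has no chord $\sigma$ with $|\sigma|\leq10L$ and $|\sigma|_\theta\leq10H$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{lem:sweep} applies with the norm $\|v\|=\max\{|v|/L,|v|_\theta/H\}$. Let $K'$ be obtained by adding to $K$ the saddle connection in (a) or the triangle in (b). Then $K'$ is a complex with $c(K')=c(K)+1$, and
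$$
L(K')\leq23L,\qquad W_\theta(K')\leq23H,\qquad\area(K')\leq\area(K)+LH,
$$
where the last inequality uses \eqref{eq:wedge}. Hence $l(K')\leq0.23\,l(K)$, $w_\theta(K')\leq0.23\,h$ and $a(K')\leq D^{-2}(a(K)+l(K)h)$. So $K'$ is an enlargement of cost less than $h$, a contradiction.
\end{proof}

\begin{lem}\label{lem:unique}
Let $\lambda,\eta>0$. Suppose that $K$ is $(\theta,h)$-isolated, that $K'$ is $(\theta',h')$-isolated, and that
$$
c(K)=c(K'),\qquad l(K),l(K')\in[\lambda,2\lambda],\qquad h,h'\in[\eta,2\eta],\qquad\delta(\theta,\theta')\leq\eta/\lambda .
$$
Then $K=K'$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\area(K')\leq\area(K)$. We have $l(K')\leq2l(K)$, and \eqref{eq:lip} gives $w_\theta(K')\leq h'+2\eta\leq4h$. A frontier edge of $K'$ which is not contained in $K$ contains a chord of $K$, and this chord would contradict Lemma \ref{lem:no chord}. So by (C2), $K''=K\cup K'$ is a complex. If $K''\neq K$, then $c(K'')\geq c(K)+1$, and therefore
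$$
l(K'')\leq3l(K)/D,\qquad w_\theta(K'')\leq5h/D,\qquad a(K'')\leq2a(K)/D^2 .
$$
This makes $K''$ an enlargement of $K$ of cost less than $h$, which is impossible. Hence $K'\subset K$, and $K'=K$ by (C3).
\end{proof}

Lemma \ref{lem:no chord} provides an embedded collar around an isolated complex. We now use this collar to show that an enlargement of least cost is either wide in every direction or large in area.

\begin{lem}\label{lem:collar}
Let $K$ be $(\theta,h)$-isolated, and let $K'$ be an enlargement of $K$ whose cost in the direction $\theta$ equals $h$. Put $\Delta=c(K')-c(K)$. Then
$$
\mu(K')\geq\tfrac14D^{-\Delta}h\qquad\text{or}\qquad a(K')\geq\tfrac12D^{-2\Delta}\,l(K)\,h .
$$
\end{lem}

\begin{proof}
If the cost is attained by its second term, then $a(K')\geq l(K)h$ and we are done. So assume that $w_\theta(K')=h$, and that $w_\phi(K')<\frac14D^{-\Delta}h$ for some $\phi$. With $L$ and $H$ as in Lemma \ref{lem:no chord}, this says that $W_\phi(K')<H/4$. Put $\delta=\delta(\theta,\phi)$. By \eqref{eq:lip} for $K'$,
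$$
h\leq w_\phi(K')+l(K')\delta\leq\tfrac14h+\tfrac14l(K)\delta ,
$$
so $L\delta\geq3H$. By \eqref{eq:lip} for $K$ we have $W_\phi(K)\geq L\delta-H$. Hence
\begin{equation}\label{eq:flux}
W_\phi(K)-W_\phi(K')\geq L\delta-\tfrac54H\geq\tfrac12L\delta .
\end{equation}

Let $T=H/\delta\leq L/3$. From every interior point of every side of $K$ transverse to $\phi$, draw the segment of length $T$ and direction $\phi$ which leaves $K$ through that side. The total transverse measure of these segments is $W_\phi(K)$.

A segment of direction $\phi$ and length at most $2T$ has width at most $2H$ across $\theta$. By Lemma \ref{lem:no chord}, it is not a chord. So our segments do not return to $K$. Their interiors are also pairwise disjoint, since two segments meeting head on would form a chord of length at most $2T$.

If one of the segments is not contained in $K'$, then it first leaves $K'$ through a side of $K'$, possibly at its initial point. No two segments leave through the same point of the same side. So these segments have transverse measure at most $W_\phi(K')$. The remaining ones lie in $K'$, and \eqref{eq:flux} gives
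$$
\area(K')\geq\tfrac12L\delta\cdot T=\tfrac12LH .
$$
This is the second alternative.
\end{proof}

\section{The Chain of a Direction}

For the rest of the paper we put
$$
q=\tfrac12a(X)=\tfrac12D^{-10m}S .
$$
Let $\theta$ be the direction of a saddle connection $v$ with $|v|\leq R$. All costs in this section are taken in the direction $\theta$. We construct complexes $K_0\subsetneq\dots\subsetneq K_r$ and numbers $h_0,\dots,h_r$, and we abbreviate
$$
c_i=c(K_i),\qquad l_i=l(K_i),\qquad a_i=a(K_i),\qquad\Delta_i=c_{i+1}-c_i .
$$

Among the complexes $K$ with $\area(K)=0$ and $w_\theta(K)=0$, let $K_0$ be one with the least value of $l$. Since $\Sigma\cup v$ is such a complex, $l_0\leq R/50$. Given $K_i\neq X$, let $h_i^*$ be the least cost of an enlargement of $K_i$.
\begin{itemize}
\item If $h_i^*l_i\geq q$, put $r=i$ and $h_r=q/l_r$, and stop.
\item Otherwise put $h_i=h_i^*$, and let $K_{i+1}$ be an enlargement of $K_i$ of cost $h_i$.
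\end{itemize}
In the second case
\begin{equation}\label{eq:step}
l_{i+1}\leq l_i/4,\qquad w_\theta(K_{i+1})\leq h_i,\qquad a_{i+1}\leq a_i/2+h_il_i .
\end{equation}
Since $a_0=0$ and $h_il_i<q$, induction gives $a_{i+1}<2q=a(X)$. So $K_{i+1}\neq X$ and the construction can go on. By (C3) it stops, with $1\leq c_0<\dots<c_r<5m$. We fix one such \emph{chain} for every $\theta$, and make three observations about it.

\medskip
\noindent{\bf Observation 1:} We have $0<h_0\leq h_1\leq\dots\leq h_r$, and each $K_i$ is $(\theta,h_i)$-isolated.

\noindent{\bf Explanation:} An enlargement of $K_0$ of cost zero would have zero area and $w_\theta=0$, contrary to the choice of $K_0$. So $h_0>0$.

Let $1\leq i\leq r$, and suppose that an enlargement $K'$ of $K_i$ has cost less than $h_{i-1}$. Then $K'$ is also an enlargement of $K_{i-1}$, and $w_\theta(K')<h_{i-1}$. By \eqref{eq:step},
$$
a(K')\leq\tfrac12a_i+h_{i-1}l_i\leq\tfrac14a_{i-1}+\tfrac34h_{i-1}l_{i-1}.
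$$
So $K'$ has cost less than $h_{i-1}=h_{i-1}^*$ as an enlargement of $K_{i-1}$, which is impossible. Thus $h_i^*\geq h_{i-1}$. If $r\geq1$, we also have $h_r=q/l_r>q/l_{r-1}>h_{r-1}$. This proves the monotonicity. It follows from \eqref{eq:step} that $w_\theta(K_i)\leq h_i\leq h_i^*$ for all $i$, so $K_i$ is $(\theta,h_i)$-isolated.

\medskip
\noindent{\bf Observation 2:} For $0\leq i<r$ put $t_i=\max\{l_i,\ a_{i+1}/(2h_i)\}$. Then
$$
l_0=t_0\geq t_1\geq\dots\geq t_{r-1}\geq l_r .
$$

\noindent{\bf Explanation:} Since $a_1\leq h_0l_0$, we have $t_0=l_0$. For $i\geq1$ we have $l_i\leq t_{i-1}$, while \eqref{eq:step} and Observation 1 give
$$
\frac{a_{i+1}}{2h_i}\leq\frac12\cdot\frac{a_i}{2h_{i-1}}+\frac{l_i}2\leq t_{i-1}.
$$
Finally, $t_{r-1}\geq l_{r-1}\geq l_r$.

\medskip
\noindent{\bf Observation 3:} For $0\leq i<r$, at least one of the following holds:
$$
\mu(K_{i+1})\leq h_i\leq4D^{\Delta_i}\mu(K_{i+1}),\qquad\qquad\frac{a_{i+1}}{2t_i}\leq h_i\leq2D^{2\Delta_i}\frac{a_{i+1}}{t_i}.
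$$

\noindent{\bf Explanation:} Both lower bounds always hold, by \eqref{eq:step} and the definition of $t_i$. Apply Lemma \ref{lem:collar} to $K_i$ and $K_{i+1}$. Its first alternative is the first upper bound. Its second alternative says that $l_i\leq2D^{2\Delta_i}a_{i+1}/h_i$. The same inequality then holds with $t_i$ in place of $l_i$, and this is the second upper bound.

\section{Counting Chains}

For $x>0$ let $[x]$ denote the largest integer power of $2$ which does not exceed $x$. The \emph{type} of a chain consists of the number $r$ and the sequences
$$
(c_i)_{0\leq i\leq r},\qquad(\lambda_i)_{0\leq i\leq r}=([l_i])_{0\leq i\leq r},\qquad(\tau_i)_{0\leq i<r}=([t_i])_{0\leq i<r}.
$$

\begin{prop}\label{prop:type}
The number of directions in an arc $I$ whose chain has a given type is at most
$$
420^{5m}\,\frac{\lambda_0}{\lambda_r}\Bigl(1+\frac{2|I|\lambda_r^2}{q}\Bigr).
$$
\end{prop}

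\begin{proof}
We consider only directions $\theta\in I$ of the given type. The edges of $K_0$ have direction $\theta$, so it is enough to count the possibilities for $K_r,K_{r-1},\dots,K_0$ in turn.

Put $\eta=q/(2\lambda_r)$, so that $h_r\in[\eta,2\eta]$. Cover $I$ by at most $1+|I|\lambda_r/\eta$ arcs of length at most $\eta/\lambda_r$. By Observation 1 and Lemma \ref{lem:unique}, all directions in one of these arcs have the same $K_r$. Hence there are at most $1+2|I|\lambda_r^2/q$ possibilities for $K_r$.

Now let $i<r$ and fix $K_{i+1}$. Since $\tau_i\leq t_i<2\tau_i$, Observation 3 confines $h_i$ to the union of two fixed intervals. The ratios of their endpoints are $4D^{\Delta_i}$ and $8D^{2\Delta_i}$. (An interval which reduces to $\{0\}$ is discarded, as $h_i>0$.) So the number of possibilities for $\eta_i=[h_i]$ is at most
$$
\log_2(4D^{\Delta_i})+\log_2(8D^{2\Delta_i})+4\leq9+20\Delta_i\leq30^{\Delta_i}.
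$$

Fix $\eta_i$ as well. Every direction still under consideration satisfies $w_\theta(K_{i+1})\leq2\eta_i$. By \eqref{eq:lip}, any two of them satisfy $\delta(\theta,\theta')\leq4\eta_i/\lambda_{i+1}$. They therefore lie in an arc of length at most $4\pi\eta_i/\lambda_{i+1}$. This arc is covered by at most $14\lambda_i/\lambda_{i+1}$ arcs of length at most $\eta_i/\lambda_i$, and by Lemma \ref{lem:unique} each of these determines $K_i$.

Thus, given $K_{i+1}$, there are at most $420^{\Delta_i}\lambda_i/\lambda_{i+1}$ possibilities for $K_i$. We multiply these bounds and use $\sum_i\Delta_i\leq5m$.
\end{proof}

\section{Long Triangles}

We now prepare the lower bound. A Delaunay triangulation of a translation surface $Y$ is a triangulation with the following property. Each of its triangles is the image of a triangle inscribed in a round open disc $B\subset\R^2$, under a local translation $f:B\to Y\setminus\Sigma$ extended continuously to the boundary. Such a triangulation always exists \cite[\S4]{MS}. Cylinders are understood to be open and maximal. We write
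$$
F(Y)=\{x\in Y:\text{the distance from $x$ to $\Sigma$ is at least }100\}.
$$
Part (a) of the next lemma is the observation of Masur and Smillie that a large immersed disc produces a cylinder.

\begin{lem}\label{lem:delaunay}
Let $Y$ have area one.
\begin{enumerate}
\item[(a)] Every point of $F(Y)$ lies in a cylinder of height at least $100$.
\item[(b)] In a Delaunay triangulation of $Y$, the triangles with an edge longer than $400$ have total area at most $100\area(F(Y))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f:B\to Y\setminus\Sigma$ be a local translation, where $B$ is the open disc of radius $\rho\geq100$ about $0$. The unit disc has area greater than $1$, so $f$ is not injective on it. Hence there is a vector $\xi$ with $0<|\xi|<2$ such that $f(z+\xi)=f(z)$ for some $z$. The same identity then holds for all $z$ in the convex set $B\cap(B-\xi)$. After a rotation, $\xi$ is horizontal.

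The horizontal chords of $B$ at distance less than $\rho/2$ from $0$ are longer than $2$, so they map onto closed geodesics. Thus $f(0)$ lies in a cylinder of height at least $\rho$. This proves (a).

Now let $B$ be the disc of a Delaunay triangle with an edge longer than $400$, so that $\rho>200$. If $p$ is a vertex, then $f(p)\in\Sigma$. By continuity and the periodicity of $f$, neither $p+\xi$ nor $p-\xi$ lies in $B$. Since $|p|=\rho$, the first coordinate of $p$ is at most $|\xi|/2<1$ in absolute value. So every vertex is within distance $2$ of $(0,\rho)$ or of $(0,-\rho)$. Both cases occur, because there is a long edge.

It follows that the centroid is within distance $\rho/3+2$ of $0$. Shrink the triangle about its centroid by the factor $1/10$. The result is within distance $0.4\rho+1.8<\rho/2$ of $0$, so $f$ maps it into $F(Y)$. It has one hundredth of the area of the triangle, and (b) follows.
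\end{proof}

Fix $T\geq1$. For $\theta\in\PP$, let $X^\theta$ be the image of $X$ under the linear map which contracts the direction $\theta$ by the factor $T$ and expands the perpendicular direction by the factor $T$. We identify $X^\theta$ with $X$ as a measure space. The length $\|v\|_\theta$ in $X^\theta$ of a segment $v$ satisfies
\begin{equation}\label{eq:new length}
\|v\|_\theta\geq\max\{|v|/T,\ T|v|_\theta\}.
\end{equation}

\begin{lem}\label{lem:far}
Let $X$ have area one, let $I'$ be the middle third of an arc $I$, and let $T\geq2500/(s|I|)$. Then
$$
\int_{I'}\area(F(X^\theta))\,d\theta\leq10^{-4}\pi|I| .
$$
\end{lem}

\begin{proof}
Note that $T\geq1$ by \eqref{eq:systole}. By Fubini's theorem, it is enough to fix $x\in X$ and to show that $E=\{\theta\in I':x\in F(X^\theta)\}$ has measure at most $10^{-4}\pi|I|$.

Let $\mathcal Z$ be the set of cylinders which contain $x$ and have height at least $100$ in $X^\theta$ for some $\theta\in I'$. Let $Z\in\mathcal Z$ have core vector $z$, direction $\theta_Z$ and height $b_Z$ in $X$. Its area is $b_Z|z|\leq1$, and so $b_Z\leq1/s$. If its height in $X^\theta$ is at least $100$, then $\|z\|_\theta\leq b_Z|z|/100$, and \eqref{eq:new length} gives
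\begin{equation}\label{eq:cyl}
|z|\leq\frac T{100},\qquad\delta(\theta,\theta_Z)\leq\frac{b_Z}{100T}.
\end{equation}
By Lemma \ref{lem:delaunay}(a), it follows that $|E|\leq\sum_{Z\in\mathcal Z}\pi b_Z/(100T)$.

Distinct cylinders $Z,Z'\in\mathcal Z$ both contain $x$, so they are not parallel. The closed geodesic of $Z'$ through $x$ therefore crosses $Z$ from one boundary to the other. By \eqref{eq:cyl} its length is at most $T/100$, whence $\delta(\theta_Z,\theta_{Z'})\geq100b_Z/T$. The same holds with $Z$ and $Z'$ exchanged. So the open arcs of length $100b_Z/T$ centred at the points $\theta_Z$ are pairwise disjoint.

Each of these arcs meets $I'$, by \eqref{eq:cyl}, and has length at most $|I|/25$. Hence they all lie in $I$, and $\sum_Z100b_Z/T\leq|I|$. The lemma follows.
\end{proof}

\section{Final Proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
{\bf The upper bound.} Put $k=5m$. Consider the chains of the directions in $I$ which carry a saddle connection of length at most $R$, and write $\lambda_0/\lambda_r=2^u$. Since $K_r\neq X$, we have $l_r\geq D^{1-k}s$. Thus
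\begin{equation}\label{eq:range}
u\geq0,\qquad2^uD^{-k}s\leq\lambda_0\leq R/50 .
\end{equation}

Fix $\lambda_0$ and $u$. There are at most $2^k$ choices for $r$ and $(c_i)$. By \eqref{eq:step} and Observation 2, the sequences $(\lambda_i)$ and $(\tau_i)$ are non-increasing, have at most $k$ terms, and take their values among the $u+1$ powers of $2$ in $[\lambda_r,\lambda_0]$. So there are at most $2^k\binom{u+k}k^2$ types. Each direction carries at most $m$ saddle connections, and Proposition \ref{prop:type} gives
\begin{equation}\label{eq:sum}
N(I,R)\leq m\,840^k(P_1+P_2),
\end{equation}
where
$$
P_1=\frac{2|I|}q\sum_{\lambda_0,u}\binom{u+k}k^22^{-u}\lambda_0^2,\qquad P_2=\sum_{\lambda_0,u}\binom{u+k}k^22^u .
$$
Both sums run over the powers $\lambda_0$ of $2$ and the integers $u$ satisfying \eqref{eq:range}.

The binomial theorem gives $\binom{u+k}k\leq(4/3)^u4^k$. Also $\sum_u(8/9)^u=9$ and $\sum\lambda_0^2\leq\frac43(R/50)^2$. As $1/q=2D^{2k}/S$, we obtain
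$$
P_1\leq(16D^2)^k\,\frac{|I|R^2}S .
$$

Next let $U=\lfloor\log_2(D^kR/s)\rfloor$ and $\Lambda=\frac1m\log(R/s)$. By \eqref{eq:range} we have $u\leq U$, and each $u$ allows at most $U-u+1$ values of $\lambda_0$. Moreover,
$$
\sum_{u\leq U}(U-u+1)2^u\leq4\cdot2^U,\qquad\binom{U+k}k\leq\bigl(e(1+U/k)\bigr)^k\leq\bigl(21(1+\Lambda)\bigr)^k .
$$
Hence
$$
P_2\leq4\,(441D)^k\,\frac Rs\,(1+\Lambda)^{2k}.
$$
Finally, $(840\cdot16D^2)^5<5\cdot10^{40}$ and $(840\cdot441D)^5<10^{38}$. Since $m\leq2^m$, the bound \eqref{eq:sector upper} follows from \eqref{eq:sum}.

\smallskip
\noindent{\bf The lower bound.} By scaling we may assume that $S=1$. Put $T=R/400$, so that Lemma \ref{lem:far} applies. Let $V(\theta)$ be the set of saddle connections $v$ with $|v|\leq R$ and $|v|_\theta\leq400/T$.

Consider a Delaunay triangle of $X^\theta$ whose edges all have length at most $400$ in $X^\theta$. By \eqref{eq:new length}, its edges belong to $V(\theta)$. If $v$ and $v'$ are two of them, then by \eqref{eq:wedge} its area is at most $200(|v|+|v'|)/T$. Each edge belongs to two triangles, so Lemma \ref{lem:delaunay}(b) gives
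\begin{equation}\label{eq:area count}
1-100\area(F(X^\theta))\leq\frac{400}T\sum_{v\in V(\theta)}|v| .
\end{equation}

If $v\in V(\theta)$, then
$$
\dist(\theta,\theta_v)\leq\frac{200\pi}{T|v|}\leq\frac{200\pi}{Ts}<\frac{|I|}3 .
$$
So a given $v$ belongs to $V(\theta)$ for a set of $\theta$ of measure at most $400\pi/(T|v|)$, and this set meets $I'$ only if $\theta_v\in I$. We integrate \eqref{eq:area count} over $I'$ and use Lemma \ref{lem:far} to get
$$
\frac{|I|}6\leq\frac{|I|}3-\frac{\pi|I|}{100}\leq\frac{400^2\pi}{T^2}\,N(I,R).
$$
As $6\pi\cdot400^4<10^{12}$, this proves \eqref{eq:sector lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $I=\PP$ in Theorem \ref{thm:sector}. This gives \eqref{eq:main lower} at once. For \eqref{eq:main upper} we may assume that $R\geq s$. With $\Lambda$ as above,
$$
(1+\Lambda)^{10m}\leq10^{10m}(1+\Lambda/10)^{10m}\leq10^{10m}R/s .
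$$
By \eqref{eq:systole} we also have $\pi/S\leq4/s^2$. Hence $N(R)\leq10^{41m}(4+10^{10m})R^2/s^2\leq10^{52m}R^2/s^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nondiv}]
Put $M=10^{41m}$ and $R=\e e^t$, where $t\geq0$. If $|g_t\rot_\theta v|\leq\e$, then $|v|\leq R$ and the horizontal component of $\rot_\theta v$ is at most $\e e^{-t}$. For a given $v$, the latter holds on a set of $\theta\in[0,\pi)$ of measure at most $\pi\e e^{-t}/|v|$. By \eqref{eq:sector upper} and partial summation,
$$
\sum_{|v|\leq R}\frac1{|v|}=\frac{N(R)}R+\int_0^R\frac{N(x)}{x^2}\,dx\leq(2\pi M+o(1))R .
$$
So the limit superior is at most $2\pi M\e^2<10^{42m}\e^2$. The second assertion follows by taking $\e=10^{-21m}$. For the third, note that by invariance the mass of $\{s\leq\e\}$ equals, for every $t$, the integral over $X$ of the proportion just estimated. Now let $t\to\infty$ and apply Fatou's lemma to these bounded functions.
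\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:billiard}]
Unfold $Q$ to a translation surface $X$ made of $2n$ copies of $Q$, as in \cite{ZK}, and let $\Sigma$ be the set of all their vertices. Then $m=n(p-2)$, $S=2n\area(Q)$ and $s(X)=s$. The saddle connections of $X$ are the lifts of the generalised diagonals of $Q$, and each generalised diagonal has between $1$ and $2n$ lifts. So $N(R)/(2n)\leq N_Q(R)\leq N(R)$. We conclude by \eqref{eq:main upper} and by \eqref{eq:sector lower} with $I=\PP$.
\end{proof}

\end{document}
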